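\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A short proof of Chan's theorem on pair correlation of zeros and primes in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan \cite{C} showed, under the Riemann Hypothesis, that asymptotic formulas with two main terms for Montgomery's function $F(X,T)$ and for two second moments of primes in short intervals imply one another, with some loss in the error term. We give a short proof of all his implications, in the same ranges. In the logarithmic case our hypotheses are weaker than his.
\end{abstract}

\section{Introduction}

We assume the Riemann Hypothesis (RH) and denote the non-trivial zeros of $\zeta(s)$ by $\frac12+i\gamma$. Montgomery \cite{M} introduced
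$$F(X,T)=\sum_{0<\gamma,\gamma'\le T}X^{i(\gamma-\gamma')}\frac{4}{4+(\gamma-\gamma')^2}$$
and conjectured that $F(X,T)\sim\frac{T}{2\pi}\log T$ for $T\le X\le T^A$. Goldston and Montgomery \cite{GM} translated this conjecture into asymptotic formulas for two second moments of
$$f(x,h)=E(x+h)-E(x),\qquad\text{where } E(x)=\psi(x)-x.$$
After Montgomery and Soundararajan \cite{MS} had predicted a second main term for one of these moments, Chan \cite{C} carried it through the translation.

To describe his result, fix real constants $B,C,D$ with
$$2C=B+1=D+2-C_0,$$
where $C_0$ is Euler's constant. The expected case is $D=-\log2\pi-1$. Put
\begin{align*}
R_a(X,h)&=\frac1{hX}\int_1^Xf(x,h)^2\,dx-\log\frac Xh-B,\\
R_b(X,\delta)&=\frac1{\delta X^2}\int_1^Xf(x,\delta x)^2\,dx-\frac12\log\frac1\delta-C,\\
R_c(X,T)&=\frac{2\pi}{T}F(X,T)-\log T-D.
\end{align*}
The following assertions, each made for all fixed $\epsilon>0$ and $A$, are then ``equivalent'':

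\smallskip
(a) $R_a(X,h)$ is small for $X^{\epsilon}\le h\le X^{1-\epsilon}$.

(b) $R_b(X,\delta)$ is small for $X^{-1+\epsilon}\le\delta\le X^{-\epsilon}$.

(c) $R_c(X,T)$ is small for $T^{1+\epsilon}\le X\le T^A$.
\smallskip

\noindent The quotation marks are needed because each implication weakens the error term. The precise result consists of Theorems 2.1--2.4, 4.1 and 4.2 of \cite{C}. With $L=\log X$, a bound $O(L^{-5})$ in (a) or (b), or $O(L^{-8})$ in (c), gives $O(L^{-1})$ in the adjacent assertions, and a power saving gives a power saving. Theorems \ref{ablog}, \ref{abpow}, \ref{bclog} and \ref{bcpow} below contain all six statements, with $4$ in place of the exponents $5$ and $8$.

Chan's proof follows \cite{GM}. So do the later refinement by Languasco, Perelli and Zaccagnini \cite{LPZ} and the extension to the Selberg class by Bui, Keating and Smith \cite{BKS}. We simplify this method in three places.

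\begin{enumerate}
\item One argument gives both directions between (a) and (b). It rests on the identity
\begin{equation}\label{three}
(p_1+p_2)^2+(p_2+p_3)^2=(p_1+p_2+p_3)^2+p_2^2-2p_1p_3.
\end{equation}
There is no dyadic decomposition, no double integral of main terms to evaluate, and no second use of the hypothesis at a smaller scale.
\item The Tauberian lemma for the weight $e^{-2|y|}$ is not needed. The weighted moment is an integral of the unweighted one, which is monotone, so one differencing suffices.
\item A Gaussian replaces the special kernel of \cite{GM}, and the long estimation of its second derivative in \cite{C} becomes one line.
\end{enumerate}
Every implication then says that an error $\eta^2L^2$ gives an error $\eta L^2$. The logarithmic and power-saving theorems are two choices of $\eta$.

Several ideas are borrowed. Averaging over the length of the interval and substituting $h=\delta x$ is due to Saffari and Vaughan \cite{SV}. Section 3 is a quantitative form of the route in Goldston's notes \cite[\S9]{G}, which starts from Montgomery's explicit formula; it spares us the truncated explicit formula and Lemma 10 of \cite{GM}. The partial integrations in Section 4 come from Lemmas 2--4 of \cite{GM}. Differencing a monotone function is classical, and a square-root loss in that step was obtained in \cite[Lemma 1]{LPZ}. Identity (\ref{three}) is the usual formula for the covariance of two increments, though we have not seen it applied to this problem.

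Besides textbook bounds for $\zeta'/\zeta$, we use the following standard consequences of RH. Saffari and Vaughan \cite{SV} proved, for $0<\delta\le1$ and $0<h\le X$, that
\begin{equation}\label{sv}
\int_1^Xf(x,\delta x)^2dx\ll\delta X^2\log^2\frac2\delta,\qquad
\int_1^Xf(x,h)^2dx\ll hX\log^2\frac{2X}h.
\end{equation}
For $x>0$ and real $t$ one has (see \cite[\S\S15, 18]{D})
\begin{equation}\label{classical}
E(x)\ll x^{1/2}\log^2(x+2),\qquad
S(t):=\sum_\gamma\frac{2X^{i\gamma}}{1+(t-\gamma)^2}\ll\log(|t|+2).
\end{equation}
Finally, by \cite{M} (see also \cite[(4.4)]{G}), for $T\ge2$ and uniformly in $X\ge1$,
\begin{equation}\label{mont}
\int_0^T|S(t)|^2dt=2\pi F(X,T)+O(\log^3T).
\end{equation}
Throughout, $X$ is large and $L=\log X$. Implied constants may depend on the fixed parameters and on the constants implied in the hypotheses.

\section{(a) ``$\Leftrightarrow$'' (b) by one argument}

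In the $(x,h)$-plane, (a) concerns integrals of $f^2$ along horizontal lines, and (b) concerns integrals along lines through the origin. Either family of lines sweeps out a thin parallelogram around a line of the other family. Identity (\ref{three}) then takes us from the parallelogram to its central line.

\begin{thm}\label{ab}
Assume RH. Let $X^{-1}\le\Delta\le1$, $H=\Delta X$ and $X^{-1}\le\eta\le\frac1{10}$.

{\rm(i)} If $R_a(x,h)\ll\eta^2L^2$ for $\eta X\le x\le2X$ and $|h-\Delta x|\le\Delta x/3$, then $R_b(X,\Delta)\ll\eta L^2$.

{\rm(ii)} If $\Delta\le\eta$, and $R_b(x,h/x)\ll\eta^2L^2$ for $\eta X\le x\le2X$ and $|h-H|\le H/3$, then $R_a(X,H)\ll\eta L^2$.
\end{thm}

\begin{proof}
Let $\ell(x)=\Delta x$ in case (i) and $\ell(x)=H$ in case (ii). Put
$$K=\eta H,\qquad m(x,h)=h\Bigl(\log\frac xh+B+1\Bigr),\qquad G=f^2-m.$$
By the definitions of $R_a$ and $R_b$, for fixed $h$ and $\delta$,
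\begin{equation}\label{diff}
G(x,h)\,dx=h\,d\bigl(xR_a(x,h)\bigr),\qquad
G(x,\delta x)\,dx=\delta\,d\bigl(x^2R_b(x,\delta)\bigr),
\end{equation}
and in both cases the desired conclusion reads
\begin{equation}\label{goal}
\int_1^Xf(x,\ell(x))^2dx=\int_0^Xm(x,\ell(x))\,dx+O(KXL^2).
\end{equation}

For $3\eta X\le U\le V\le2X$, let $\Omega$ be the parallelogram $U\le x\le V$, $|h-\ell(x)|\le K$. On $\Omega$ we have $K\le\ell(x)/3$, so the hypothesis applies there and $0<h\le3H$. In case (i) we cut $\Omega$ into horizontal segments, and (\ref{diff}) gives
$$\iint_\Omega G\,dx\,dh\ll\eta^2L^2\int_0^{3H}hX\,dh\ll K^2XL^2.$$
In case (ii) we cut it along the lines $h=\delta x$. Each line meets $\Omega$ in at most one segment, on which $x\ll\min(X,H/\delta)$. Since $dx\,dh=x\,dx\,d\delta$, (\ref{diff}) and an integration by parts in $x$ give
$$\iint_\Omega G\,dx\,dh\ll\eta^2L^2\int_0^\infty\delta\min(X,H/\delta)^3\,d\delta\ll K^2XL^2.$$
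Also $\partial m/\partial h\ll L$ on $\Omega$. So in both cases
\begin{equation}\label{strip}
N(U,V):=\frac1{2K}\iint_\Omega f^2\,dx\,dh=\int_U^Vm(x,\ell(x))\,dx+O(KXL^2).
\end{equation}

Now write $P_j(x)=f(x,\ell(x)+j)^2$. Given $0<j\le K$, let $k=j/(1+\ell')$, where $\ell'$ is the slope of $\ell$. Thus $0<k\le K$ and $\ell(x+k)=\ell(x)+j-k$. For $x\ge3\eta X$, apply (\ref{three}) to the three increments of $E$ between the points
$$x,\qquad x+k,\qquad x+\ell(x),\qquad x+\ell(x)+j.$$
The result is
\begin{equation}\label{four}
P_0(x)+P_0(x+k)=P_j(x)+P_{-j}(x+k)-2f(x,k)f(x+\ell(x),j).
\end{equation}
Both factors in the last term are increments over intervals of length at most $K$. This is why the crude bound (\ref{sv}) is enough:
$$2\int_1^X\bigl|f(x,k)f(x+\ell(x),j)\bigr|\,dx\le\int_1^{2X}\bigl(f(x,k)^2+f(x,j)^2\bigr)dx\ll KXL^2.$$
Here we used that $u\log^2(4X/u)$ increases on $(0,K]$ and that $K\ge1/X$.

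Take $U=4\eta X$, and note that $K\le\eta X$. Integrate (\ref{four}) once over $U\le x\le X-k$ and once over $U-k\le x\le X$. As the $P$'s are non-negative, we obtain, up to errors $O(KXL^2)$,
$$\int_{U+K}^{X-K}(P_j+P_{-j})\,dx\le2\int_U^XP_0\,dx\le\int_{U-K}^{X+K}(P_j+P_{-j})\,dx.$$
The averages of the outer members over $0<j\le K$ are $2N(U+K,X-K)$ and $2N(U-K,X+K)$. The integral of $|m(x,\ell(x))|$ over $[0,5\eta X]\cup[X-K,X+K]$ is $O(KXL)$. Hence, by (\ref{strip}), both averages equal $2\int_0^Xm(x,\ell(x))\,dx+O(KXL^2)$. Lastly, $\int_1^UP_0\,dx\ll HUL^2\ll KXL^2$ by (\ref{sv}); in case (ii) this uses $H\le U$, which follows from $\Delta\le\eta$. This proves (\ref{goal}).
\end{proof}

\begin{thm}\label{ablog}
Assume RH. Consider the ranges
$$X^\epsilon\le h\le X^{1-\epsilon},\qquad X^{-1+\epsilon}\le\delta\le X^{-\epsilon},$$
and understand each bound below to hold uniformly in its range for every fixed $0<\epsilon<1/2$. If $R_a(X,h)\ll(\log X/h)^{-4}$, then $R_b(X,\delta)\ll(\log1/\delta)^{-1}$. If $R_b(X,\delta)\ll(\log1/\delta)^{-4}$, then $R_a(X,h)\ll(\log X/h)^{-1}$.
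\end{thm}

\begin{proof}
Apply Theorem \ref{ab} with $\eta=L^{-3}$ and $X^\epsilon\le H\le X^{1-\epsilon}$. The pairs $(x,h)$ occurring there have $x=X^{1+o(1)}$ and $h=HX^{o(1)}$. So they satisfy $x^{\epsilon/2}\le h\le x^{1-\epsilon/2}$ and $\log(x/h)\asymp L$.
\end{proof}

\begin{thm}\label{abpow}
Assume RH. Fix $0<\epsilon<1/2$, $\epsilon_1>0$ and $0<\epsilon_2<\epsilon_1/(2+\epsilon_1)$.

{\rm(i)} If $R_a(X,h)\ll X^{-\epsilon_1}$ for $X^\epsilon\le h\le X^{1-\epsilon}$, then $R_b(X,\delta)\ll X^{-\epsilon_2}$ for $X^{-1+\epsilon+2\epsilon_1}\le\delta\le X^{-\epsilon}/2$.

{\rm(ii)} If $R_b(X,\delta)\ll X^{-\epsilon_1}$ for $X^{-1+\epsilon}\le\delta\le X^{-\epsilon}$, then $R_a(X,h)\ll X^{-\epsilon_2}$ for $X^{\epsilon+\epsilon_1}\le h\le X^{1-\epsilon-\epsilon_1}$.
\end{thm}

\begin{proof}
Apply Theorem \ref{ab} with $\eta=X^{-c}$, where $c=\epsilon_1/(2+\epsilon_1)<\epsilon_1$. For $x\ge\eta X$ we have $x^{-\epsilon_1}\le\eta^2$, so it remains to check that the pairs $(x,h)$ occurring there satisfy $x^\epsilon\le h\le x^{1-\epsilon}$. In both cases $h\ge\frac23X^{\epsilon+\epsilon_1}\ge x^\epsilon$. In case (i), $h/x\le\frac23X^{-\epsilon}\le(2X)^{-\epsilon}\le x^{-\epsilon}$. In case (ii), $h\le\frac43X^{1-\epsilon-\epsilon_1}\le(\eta X)^{1-\epsilon}\le x^{1-\epsilon}$, and also $\Delta\le X^{-\epsilon_1}\le\eta$.
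\end{proof}

\section{Two lemmas for (b) ``$\Leftrightarrow$'' (c)}

We express both $R_c$ and an average of $R_b$ through one function $r$. Let
$$W(x)=x^{-1/2}\min\Bigl(\frac xX,\frac Xx\Bigr),\qquad Z(t)=\int_0^\infty x^{-it}W(x)\,dE(x).$$
With $\omega(v)=(1-\cos v)/v^2$, put, for $t,\kappa>0$,
$$r(t)=|Z(t)|^2-\log t-D-1,\qquad I(\kappa)=\frac2\pi\int_0^\infty r(v/\kappa)\,\omega(v)\,dv.$$
We write $r_X$ and $I_X$ when the dependence on $X$ matters.

\begin{lemma}\label{zeros}
Assume RH. For all $t,\kappa>0$,
\begin{equation}\label{trivial}
r(t)\ll1+\log^2t,\qquad I(\kappa)\ll1+\log^2\kappa.
\end{equation}
Moreover, for $2\le T\le X^2$,
$$\frac1T\int_0^Tr(t)\,dt=R_c(X,T)+O(T^{-1}L^3+X^{-1/2}L^2).$$
\end{lemma}

\begin{proof}
Everything follows from (\ref{classical}), (\ref{mont}) and Montgomery's explicit formula \cite{M} in the form
\begin{equation}\label{explicit}
Z(t)=-X^{-it}S(t)+O\bigl(X^{-1/2}\log(|t|+2)\bigr).
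\end{equation}
We recall its proof. With $z=s-\frac12-it$, the Mellin transform of $x^{-it}W(x)$ is $2X^z/(1-z^2)$ for $|\Re z|<1$. Hence
$$\sum_n\Lambda(n)n^{-it}W(n)=-\frac1{2\pi i}\int_{(5/4)}\frac{\zeta'}{\zeta}(s)\frac{2X^z}{1-z^2}\,ds.$$
Move the line to $\Re s=0$, crossing at heights where $\zeta'/\zeta(s)\ll\log^2|s|$ (see \cite[\S17]{D}). The pole at $s=1$ contributes $\int_0^\infty x^{-it}W(x)\,dx$, and the zeros contribute $-X^{-it}S(t)$. On the new line $\zeta'/\zeta(s)\ll\log(|s|+2)$, which gives the error term in (\ref{explicit}).
\end{proof}

\begin{lemma}\label{primes}
Assume RH. For $X^{-2}\le\delta\le1$ and $\kappa=\log(1+\delta)$,
$$4X^2\int_X^\infty R_b(u,\delta)\frac{du}{u^3}=I(\kappa)+O(\delta^{1/2}L^4).$$
\end{lemma}

\begin{proof}
We compute in two ways the norm of $g(x)=\int_{(x,x+\delta x]}W\,dE$ in $L^2((0,\infty),dx/x)$. The measure $W\,dE$ has finite total variation, so by Fubini's theorem
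$$\int_0^\infty g(x)x^{-it}\frac{dx}x=Z(t)\frac{e^{i\kappa t}-1}{it}.$$
Since $|Z|$ is even, Plancherel's theorem gives
\begin{equation}\label{planch}
\frac{\|g\|^2}\kappa=\frac2\pi\int_0^\infty|Z(v/\kappa)|^2\omega(v)\,dv=\log\frac1\kappa+2C+I(\kappa).
\end{equation}
Here we used $\int_0^\infty\omega(v)\,dv=\frac\pi2$ and $\int_0^\infty\omega(v)\log v\,dv=\frac\pi2(1-C_0)$. These are the value and the derivative at $s=0$ of the classical integral $\int_0^\infty\omega(v)v^s\,dv=-\Gamma(s-1)\sin\frac{\pi s}2$. By (\ref{planch}) and (\ref{trivial}), $\|g\|\ll\delta^{1/2}L$.

On the other hand, integration by parts and (\ref{classical}) give
\begin{align*}
g(x)-W(x)f(x,\delta x)&=\int_x^{x+\delta x}W'(u)\bigl(E(x+\delta x)-E(u)\bigr)du\\
&\ll\delta\min\Bigl(\frac xX,\frac Xx\Bigr)\log^2(x+2).
\end{align*}
This difference has norm $O(\delta L^2)$. So does the restriction of $W(x)f(x,\delta x)$ to $x<1$, where $f(x,\delta x)=-\delta x$. As $W(x)^2/x=X^2\max(x,X)^{-4}$, it follows that
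\begin{align*}
\|g\|^2+O(\delta^{3/2}L^4)&=\int_1^\infty\frac{X^2f(x,\delta x)^2}{\max(x,X)^4}\,dx
=4X^2\int_X^\infty\int_1^uf(x,\delta x)^2dx\,\frac{du}{u^5}\\
&=\delta\Bigl(\log\frac1\delta+2C+4X^2\int_X^\infty R_b(u,\delta)\frac{du}{u^3}\Bigr).
\end{align*}
Compare this with (\ref{planch}), using $\kappa=\delta+O(\delta^2)$.
\end{proof}

\section{Deduction of (b) ``$\Leftrightarrow$'' (c)}

\begin{thm}\label{bc}
Assume RH. Let $0<\eta\le L^{-2}$ and $\eta^{-10}\le T\le X$.

{\rm(i)} If $R_c(x,t)\ll\eta^2L^2$ for $X/2\le x\le2X$ and $\eta^2T\le t\le\eta^{-2}T$, then $R_b(X,1/T)\ll\eta L^2$.

{\rm(ii)} If $R_b(x,1/t)\ll\eta^2L^2$ for $X\le x\le X/\eta$ and $\eta^2T\le t\le\eta^{-2}T$, then $R_c(X,T)\ll\eta L^2$.
\end{thm}

\begin{proof}
The values of $t$ in the statement lie in $[\eta^{-8},X^{6/5}]$, and $X\ge\eta^{-10}$. Hence the error terms of Lemmas \ref{zeros} and \ref{primes} are $O(\eta^2L^2)$ wherever we use them.

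(i) Let $\delta=1/T$, $\kappa=\log(1+\delta)$ and $X/2\le x\le2X$. We have
$$I_x(\kappa)=\frac{2\kappa}\pi\int_0^\infty r_x(t)\,\omega(\kappa t)\,dt,$$
and both $\omega(v)$ and $\omega'(v)$ are $O((1+v)^{-2})$. By (\ref{trivial}), the values of $t$ outside $[\eta^2T,\eta^{-2}T]$ contribute $O(\eta^2L^2)$. For $t$ inside this interval, the hypothesis and Lemma \ref{zeros} give $\int_0^tr_x\ll\eta^2L^2t$. Integrating by parts, we find that
$$I_x(\kappa)\ll\eta^2L^2\Bigl(1+\int_0^{\eta^{-2}}\frac{v\,dv}{(1+v)^2}\Bigr)\ll\eta^2L^3.$$
So Lemma \ref{primes} gives
$$\int_x^\infty R_b(u,\delta)\frac{du}{u^3}\ll\frac{\eta^2L^3}{X^2}\qquad(X/2\le x\le2X).$$
Take the difference of this at $x=X$ and at $x=(1\pm\eta L)X$. By the mean value theorem for integrals, there are points $X_-\le X\le X_+$ with $|X_\pm-X|\le\eta LX$ and $R_b(X_\pm,\delta)\ll\eta L^2$. For these points,
$$\int_1^{X_\pm}f(x,\delta x)^2dx=\delta X^2\Bigl(\frac12\log\frac1\delta+C+O(\eta L^2)\Bigr).$$
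The integral up to $X$ lies between these two integrals, which proves (i).

(ii) In Lemma \ref{primes}, use the hypothesis on $[X,X/\eta]$. Beyond $X/\eta$, use the bound $R_b\ll L^2$, which follows from (\ref{sv}). Since $\kappa\le\delta\le2\kappa$, this gives
\begin{equation}\label{Ismall}
I(u/T)\ll\eta^2L^2\qquad(\eta\le u\le\tfrac12\eta^{-2}).
\end{equation}

Let $\phi$ be the convolution of the indicator function of $[-1,1]$ with the centred normal density of variance $\eta^2$. For $v\ge0$ it differs from that indicator function by $O(e^{-(v-1)^2/(2\eta^2)})$. So, by Lemma \ref{zeros},
\begin{equation}\label{smooth}
R_c(X,T)=\int_0^\infty r(Tv)\phi(v)\,dv+O(\eta L^2).
\end{equation}
Put $Q(u)=e^{-\eta^2u^2/2}\,\frac{\sin u}u$. For $u>0$ the derivatives of orders $0,1,2$ of the first factor are $O(e^{-\eta u})$, and those of the second are $O(1/u)$. Hence $uQ''(u)\ll e^{-\eta u}$. Fourier inversion and two integrations by parts give
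$$\phi(v)=\frac2\pi\int_0^\infty Q(u)\cos uv\,du=\frac2\pi\int_0^\infty Q''(u)\,u^2\omega(uv)\,du.$$
Insert this in (\ref{smooth}). The double integral converges absolutely by (\ref{trivial}), so
$$\int_0^\infty r(Tv)\phi(v)\,dv=\int_0^\infty uQ''(u)\,I(u/T)\,du\ll\int_0^\infty e^{-\eta u}|I(u/T)|\,du.$$
The range in (\ref{Ismall}) contributes $O(\eta L^2)$. So do the ranges $u<\eta$ and $u>\frac12\eta^{-2}$, because $I(u/T)\ll L^2+\log^2u$ by (\ref{trivial}). This proves (ii).
\end{proof}

\begin{thm}\label{bclog}
Assume RH. Fix $0<B_1\le B_2<1$ and $1<A_1\le A_2<\infty$.

{\rm(i)} If $R_c(X,T)\ll(\log T)^{-4}$ for
$$X^{B_1}(\log X)^{-11}\le T\le X^{B_2}(\log X)^{11},$$
then $R_b(X,\delta)\ll(\log1/\delta)^{-1}$ for $X^{-B_2}\le\delta\le X^{-B_1}$.

{\rm(ii)} If $R_b(X,\delta)\ll(\log1/\delta)^{-4}$ for
$$X^{-1/A_1}(\log X)^{-10}\le\delta\le X^{-1/A_2}(\log X)^{10},$$
then $R_c(X,T)\ll(\log T)^{-1}$ for $T^{A_1}\le X\le T^{A_2}$.
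\end{thm}

\begin{proof}
In (i) put $T=1/\delta$, and in (ii) put $B_1=1/A_2$ and $B_2=1/A_1$. In both cases the conclusion is wanted for $X^{B_1}\le T\le X^{B_2}$. The pairs $(x,t)$ in Theorem \ref{bc} then satisfy
\begin{equation}\label{window}
\eta^3x^{B_1}\le t\le\eta^{-3}x^{B_2},\qquad\log x\asymp\log t\asymp L.
\end{equation}
Take $\eta=L^{-3}$. Since $\eta^{-3}=L^9$, these pairs lie in the range of the hypothesis, and Theorem \ref{bc} applies.
\end{proof}

\begin{thm}\label{bcpow}
Assume RH. Let $A_1,A_2,B_1,B_2$ be as in Theorem \ref{bclog}. Fix any $\epsilon,\epsilon_1>0$ and
$$0<\epsilon_2<c:=\min\Bigl(\frac1{10},\frac\epsilon{2+2\epsilon},\frac{\epsilon_1}4\Bigr).$$

{\rm(i)} If $R_c(X,T)\ll T^{-\epsilon}$ for $X^{B_1-\epsilon_1}\le T\le X^{B_2+\epsilon_1}$, then $R_b(X,\delta)\ll\delta^{\epsilon_2}$ for $X^{-B_2}\le\delta\le X^{-B_1}$.

{\rm(ii)} If $R_b(X,\delta)\ll\delta^\epsilon$ for $X^{-1/A_1-\epsilon_1}\le\delta\le X^{-1/A_2+\epsilon_1}$, then $R_c(X,T)\ll T^{-\epsilon_2}$ for $T^{A_1}\le X\le T^{A_2}$.
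\end{thm}

\begin{proof}
Keep the notation of the last proof and take $\eta=T^{-c}$. Then $\eta^{-3}\le X^{3\epsilon_1/4}\le x^{\epsilon_1}$, so by (\ref{window}) the pairs $(x,t)$ lie in the range of the hypothesis. Also $t^{-\epsilon}\le T^{-(1-2c)\epsilon}\le\eta^2$. Theorem \ref{bc} gives the bound $T^{-c}L^2\ll T^{-\epsilon_2}$.
\end{proof}

\end{document}
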